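# A short proof of the stochastic Smoluchowski limit for coagulating diffusions with common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Huang proved that locally coagulating diffusions driven by a common transport noise converge in probability to the solution of a stochastic Smoluchowski system. We give a short proof under weaker hypotheses. We take expectations of tensor products in which each factor is either a particle or a copy of the SPDE solution. Up to small errors, all these expectations solve the same deterministic linear hierarchy. One sup-norm estimate for this hierarchy gives both mean-square convergence and pathwise uniqueness.

## 1. The result

### 1.1 The model

Fix integers $d,M\ge1$ and numbers $T,\lambda>0$. Let $(\sigma_\ell)$ be finitely many smooth divergence-free vector fields on $\mathbb R^d$, bounded together with all their derivatives. Put
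$$D_\ell=\sigma_\ell\cdot\nabla,\qquad L=\frac{\lambda^2}{2}\Delta+\frac12\sum_\ell D_\ell^2 .$$
Let $S=\mathbb R^d\times\{1,\dots,M\}$, with points $z=(x,m)$, and let $dz$ be Lebesgue measure times counting measure. Derivatives and convolutions act on $x$. We identify densities with measures and write $\langle\cdot,\cdot\rangle$ for integration.

The initial positions and masses $(X_i(0),m_i(0))$, $i\ge1$, are i.i.d. with a density $u^0$ on $S$. We assume that
$$p(x):=\sum_m u^0(x,m)\le\Gamma$$
for some constant $\Gamma$. The positions solve
$$dX_i=\sum_\ell\sigma_\ell(X_i)\circ dW^\ell+\lambda\,d\beta_i ,\tag{1}$$
where the standard Brownian motions $W^\ell,\beta_i$ and the initial data are all independent.

Let $\theta$ be a bounded probability density on $\mathbb R^d$. Let $\varepsilon=\varepsilon(N)\in(0,1]$ and $\theta^\varepsilon(x)=\varepsilon^{-d}\theta(x/\varepsilon)$. Initially the particles $1,\dots,N$ are active. Each ordered pair $(i,j)$ of distinct active particles coagulates at rate $N^{-1}\theta^\varepsilon(X_i-X_j)$. With probability $m_i/(m_i+m_j)$, particle $i$ then takes the mass $m_i+m_j$ and $j$ is removed. Otherwise the roles are reversed. A particle whose mass exceeds $M$ is also removed.

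We generate the jumps from independent Poisson random measures, one for each ordered pair. We let $X_i$ follow (1) whether or not $i$ is active, so the positions do not depend on the coagulations. Set
$$\pi_i(t)=\mathbf 1_{\{i\text{ active at time }t\}}\,\delta_{(X_i(t),m_i(t))},\qquad \mu^N(t)=\frac1N\sum_{i=1}^N\pi_i(t).$$
The mass-$m$ component of $\mu^N$ is denoted $\mu^{N,m}$. It takes values in the space $\mathcal M_{+,1}$ of subprobability measures on $\mathbb R^d$, with the weak topology.

### 1.2 The limit equation

Write $u_m(t,x)=u(t,x,m)$ and
$$F_m(u)=\sum_{n=1}^{m-1}u_nu_{m-n}-2u_m\sum_{n=1}^Mu_n .$$
The limit equation is
$$du=\big(Lu+F(u)\big)\,dt-\sum_\ell D_\ell u\,dW^\ell,\qquad u(0)=u^0.\tag{2}$$
We use the definitions of [FH]. A *very weak solution* is a progressively measurable process $u$ with two properties. First, for some constant $U$, almost surely $0\le u_m\le U$ and $\int u_m(t,x)\,dx\le1$ for all $m,t$. Second, for $\phi\in C_c^\infty(S)$,
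$$\langle u(t),\phi\rangle=\langle u^0,\phi\rangle+\int_0^t\big(\langle u,L\phi\rangle+\langle F(u),\phi\rangle\big)ds+\sum_\ell\int_0^t\langle u,D_\ell\phi\rangle\,dW^\ell .\tag{3}$$
It is a *weak solution* if also $\mathbb E\int_0^T\|\nabla u\|_2^2\,dt<\infty$. (The differential form of the equation is printed in [FH] with the opposite sign of the noise, but the definition of solution there is (3).)

**Theorem.** *Assume that, as $N\to\infty$,*
$$\varepsilon\to0\qquad\text{and}\qquad\kappa_N:=\frac1N\int_0^T\min(\varepsilon^{-d},t^{-d/2})\,dt\to0.\tag{4}$$

*(a) Equation (2) has a weak solution $u$, adapted to $W$, with $\sum_m u_m\le\Gamma$. It is pathwise unique, even among very weak solutions.*

*(b) For every $\phi\in C_b^2(S)$,*
$$\mathbb E\sup_{t\le T}|\langle\mu^N(t)-u(t),\phi\rangle|\to0.$$
*In particular, $(\mu^{N,m})_{m\le M}$ converges in probability to $(u_m(\cdot,x)\,dx)_{m\le M}$ in $\mathcal D([0,T];\mathcal M_{+,1})^M$.*

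The condition $\kappa_N\to0$ is automatic for $d=1$. It means $|\log\varepsilon|=o(N)$ for $d=2$, and $\varepsilon^{2-d}=o(N)$ for $d\ge3$.

### 1.3 Previous work and what is new

The main theorem of Flandoli and Huang [FH] states the convergence in probability in (b), to the bounded and pathwise unique weak solution. Its hypotheses are the following, and they imply ours.

- $\varepsilon\to0$, with $\varepsilon^{1-d}=O(N)$ for $d\ge2$ and $|\log\varepsilon|=O(N)$ for $d=1$.
- $u^0(x,m)=r_mp_m(x)$, where $(r_m)$ is a probability vector. The densities $p_m\le\Gamma$ have compact support and lie in $W^{2n,2}$ for some integer $n>d/4$.
- $\theta$ is Hölder continuous and compactly supported, and $\theta(0)=0$.

To my knowledge, theirs is the only previous proof. It treats the local interaction by an Itô–Tanaka argument adapted from Hammond and Rezakhanlou [HR1, HR2], who studied the critical scalings $N\asymp\varepsilon^{2-d}$ and $N\asymp|\log\varepsilon|$ without common noise. That argument needs an auxiliary PDE, estimates for its solution and gradient, and bounds on ten remainder terms. The proof also uses tightness, the Skorokhod representation, a commutator estimate, SPDE theory in Sobolev spaces of negative and of high order, and the Gyöngy–Krylov criterion.

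The proof below uses none of these steps. It builds on three known ideas:

- the correlation-function method for deterministic limits of reacting particles [LN], [DP, Chapter 4], explained in [F];
- domination by the system without coagulation, also used in [FH];
- the use of mixed second moments to prove pathwise uniqueness for the linear equation of filtering [LH].

The new step is to put particles and copies of the nonlinear SPDE solution into the same correlation function. The common noise transports $\pi_i$ and $u$ in the same way, so all these *mixed correlation functions* satisfy nearly the same deterministic equations. Comparing them gives mean-square convergence directly, although the limit is random. The weaker hypotheses and a rate of convergence (Section 6) are by-products. The higher-regularity proposition of [FH] is not part of their main theorem and is not treated here.

## 2. Two classical facts

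Besides standard stochastic calculus, we use only the following results.

**Fact 1** (heat kernels; [A], [S]). Let $a$ be a symmetric, uniformly positive definite matrix field on $\mathbb R^n$, smooth and bounded with all its derivatives. The diffusion with generator $\mathcal A=\frac12\operatorname{div}(a\nabla)$ has a symmetric transition density, bounded for $0<t\le T$ by $Ct^{-n/2}e^{-|x-y|^2/(Ct)}$. If $P_t$ is its semigroup and $\Phi\in C_c^\infty$, then $P_t\Phi(x)$ is smooth with bounded derivatives on $[0,T]\times\mathbb R^n$, and $\partial_tP_t\Phi=\mathcal AP_t\Phi$.

**Fact 2** (SPDEs with Lipschitz nonlinearity; a special case of [PR, Theorem 4.2.4]). Consider the spaces $H^1\subset L^2\subset H^{-1}$ of $\mathbb R^M$-valued functions and distributions on $\mathbb R^d$. Let $\mathcal A:H^1\to H^{-1}$ and $B_\ell:L^2\supset H^1\to L^2$ be linear maps, bounded on $H^1$, such that for some $c>0$,
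$$2\langle\mathcal Av,v\rangle+\sum_\ell\|B_\ell v\|_2^2\le-c\|\nabla v\|_2^2 .$$
Let $G:L^2\to L^2$ be Lipschitz. For each initial value in $L^2$, the equation $dv=(\mathcal Av+G(v))\,dt+\sum_\ell B_\ell v\,dW^\ell$ has a solution adapted to $W$, with continuous paths in $L^2$ and $\mathbb E\int_0^T\|v\|_{H^1}^2dt<\infty$.

## 3. Existence of a weak solution

This is the usual truncation argument. Put $G(u)=F(\tilde u)$, where $\tilde u_m=\min(u_m^+,\Gamma)$. Then $G$ is globally Lipschitz, $G(0)=0$, and
$$G_m(u)\ge0\ \text{ if }u_m\le0,\qquad\sum_mG_m(u)=\sum_{n+n'\le M}\tilde u_n\tilde u_{n'}-2\Big(\sum_n\tilde u_n\Big)^2\le0.\tag{5}$$
Since $\operatorname{div}\sigma_\ell=0$, we have $2\langle Lv,v\rangle+\sum_\ell\|D_\ell v\|_2^2=-\lambda^2\|\nabla v\|_2^2$. Fact 2 therefore gives a solution $u$ of (2) with $G$ in place of $F$. We show that the truncation has no effect.

Let $(v,g)$ be either $(u_m,G_m(u))$ or the sum of these pairs over $m$. Then
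$$dv=(\operatorname{div}\xi+g)\,dt-\sum_\ell D_\ell v\,dW^\ell,\qquad\xi=\frac12\Big(\lambda^2\nabla v+\sum_\ell\sigma_\ell D_\ell v\Big).$$
Let $b\in C^2(\mathbb R)$ be convex, with $b(0)=b'(0)=0$ and $b''$ bounded. Itô's formula gives
$$d\!\int b(v)\,dx=\int\Big[b'(v)g+b''(v)\Big(\frac12\sum_\ell|D_\ell v|^2-\xi\cdot\nabla v\Big)\Big]dx\,dt-\sum_\ell\Big(\int D_\ell[b(v)]\,dx\Big)dW^\ell .$$
To justify this, mollify the equation in $x$, apply the scalar Itô formula, and integrate by parts in $x$. The mollifier can then be removed, because $v,\nabla v,\xi,g$ lie in $L^2(\Omega\times[0,T]\times\mathbb R^d)$ and $b''$ is bounded and continuous.

The stochastic term vanishes, since $b(v)\in W^{1,1}$ for a.e. $t$ and $\operatorname{div}\sigma_\ell=0$. The coefficient of $b''(v)$ equals $-\frac{\lambda^2}2|\nabla v|^2$. Hence, almost surely for all $t$,
$$\int b(v(t))\,dx\le\int b(v(0))\,dx+\int_0^t\!\!\int b'(v)g\,dx\,ds .$$
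Let $b_0(r)=r^+-\arctan r^+$. In each of the following cases, (5) gives $b'(v)g\le0$.

- Taking $v=u_m$ and $b(r)=b_0(-r)$ shows that $u_m\ge0$.
- Taking $v=\sum_mu_m$ and $b(r)=b_0(r-\Gamma)$ shows that $\sum_mu_m\le\Gamma$.
- Taking $v=\sum_mu_m$ and $b(r)=b_0(nr)/n$, which increases to $r^+$ as $n\to\infty$, shows that $\int\sum_mu_m\,dx\le1$.

Thus $G(u)=F(u)$, and $u$ is a weak solution with the bound in (a).

## 4. Convergence at a fixed time

In this section $u$ is *any* very weak solution, with bound $U\ge\Gamma$. We take the initial particle data, the $\beta_i$ and the Poisson measures to be independent of $\mathcal G=\sigma(W,u)$. This is automatic for the solution of Section 3, and in general it is arranged by passing to a product space.

**Proposition.** *For every $t\le T$ and every bounded integrable $\phi$ on $S$,*
$$\mathbb E\big[\langle\mu^N(t)-u(t),\phi\rangle^2\big]\to0.$$

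Below, constants $C$ do not depend on $N$ or on the indices $k,A$.

### 4.1 The motion of the positions

The process $(X_1,\dots,X_k)$ has generator
$$L_k=\frac{\lambda^2}2\sum_i\Delta_{x_i}+\frac12\sum_\ell\Big(\sum_iD_\ell^{(i)}\Big)^2=\sum_iL^{(i)}+\sum_{i<j}\sum_\ell D_\ell^{(i)}D_\ell^{(j)},\tag{6}$$
where the superscript $(i)$ means acting on $x_i$. Each field $(\sigma_\ell(x_1),\dots,\sigma_\ell(x_k))$ is divergence-free on $\mathbb R^{kd}$. So $L_k$ is in divergence form, and Fact 1 applies.

The semigroup $P^k_t$ of $L_k$ is therefore symmetric and Markov. In particular it is a contraction on $L^\infty$. On functions of only $j$ of the positions it acts as $P_t^j$. We let it act on functions on $S^k$ with the masses held fixed.

Given $\mathcal G$, the positions $X_1(t),X_2(t),\dots$ are i.i.d. Call their conditional law $\rho_t$. By symmetry of $P^k_t$, the unconditional density of the first $k$ positions is $P_t^kp^{\otimes k}\le\Gamma^k$. Hence
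$$\mathbb E[\rho_t(B)^k]\le(\Gamma|B|)^k$$
for every box $B$. Take $k$-th roots, let $k\to\infty$, and let $B$ range over the boxes with rational corners. This gives $\rho_t\le\Gamma\,dx$ almost surely. Consequently, for $A\subset\{1,\dots,N\}$,
$$\mathbb E\Big[\bigotimes_{i\in A}\pi_i(t)\,\Big|\,\mathcal G\Big]\ \text{ has a density bounded by }\Gamma^{|A|}.\tag{7}$$

### 4.2 The collision operator

Put $V(x)=\theta^\varepsilon(x)+\theta^\varepsilon(-x)$, so that $\int V=2$. An unordered active pair $\{i,j\}$ coagulates at rate $N^{-1}V(X_i-X_j)$. The effect on one of the two particles is described by
$$J\phi(x,m;y,n)=V(x-y)\Big[\frac m{m+n}\,\phi(x,m+n)-\phi(x,m)\Big],$$
where $\phi=0$ on masses above $M$. The adjoint is
$$J^*g(x,m)=\int V(x-y)\Big[\sum_{n=1}^{m-1}\frac nm\,g(x,n;y,m-n)-\sum_{n=1}^Mg(x,m;y,n)\Big]dy .$$
Let $J_i^*:L^\infty(S^{k+1})\to L^\infty(S^k)$ denote $J^*$ acting on the variables $(z_i,z_{k+1})$. Uniformly in $\varepsilon$,
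$$\|J_i^*g\|_\infty\le4M\|g\|_\infty.\tag{8}$$

The same operator nearly gives the nonlinearity of the SPDE. Indeed,
$$J^*(u\otimes u)(\cdot,m)=\sum_{n<m}\frac nm\,u_n\,(V*u_{m-n})-u_m\sum_nV*u_n .$$
If $V*u$ is replaced by $2u$, this becomes $F_m(u)$, by the symmetry $n\leftrightarrow m-n$. So $R:=F(u)-J^*(u\otimes u)$ satisfies
$$\mathbb E|R(t,x,m)|\le2U\eta(t,x),\qquad\text{where }\ \eta:=\mathbb E\sum_n|V*u_n-2u_n|.\tag{9}$$
Since $V/2$ is an approximate identity and $\|u_n(t)\|_1\le1$, dominated convergence gives $\eta\to0$ in $L^1([0,T]\times\mathbb R^d)$ as $N\to\infty$. Also $\eta\le2MU$. Therefore
$$\|\eta\|_{L^{d+1}([0,T]\times\mathbb R^d)}\to0.\tag{10}$$

### 4.3 Mixed correlation functions

For $1\le k\le N$ and $A\subset\{1,\dots,k\}$, define a finite measure on $S^k$ by
$$f_{k,A}(t)=\mathbb E\big[\nu_1(t)\otimes\dots\otimes\nu_k(t)\big],\qquad\nu_i=\begin{cases}\pi_i,&i\in A,\\ u,&i\notin A.\end{cases}$$
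Conditioning on $\mathcal G$ and using (7) shows that $f_{k,A}(t)$ has a density, which we choose jointly measurable in time and space. We have
$$0\le f_{k,A}(t)\le U^k,\qquad f_{k,A}(0)=(u^0)^{\otimes k}.\tag{11}$$
Put $A_i=A\cup\{k+1\}$ if $i\in A$, and $A_i=A$ otherwise. Thus in $f_{k+1,A_i}$ the new factor is of the same kind as factor $i$.

**Lemma.** *For $k<N$,*
$$f_{k,A}(t)=P^k_t(u^0)^{\otimes k}+\int_0^tP^k_{t-s}\Big[\sum_{i=1}^kJ_i^*f_{k+1,A_i}(s)+h_{k,A}(s)\Big]ds,\tag{12}$$
*where*
$$|h_{k,A}(s)|\le U^k\Big[\,2\sum_{i=1}^k\eta(s,x_i)+\frac{4MUk^2}N+\frac1N\sum_{i<j\le k}V(x_i-x_j)\Big].\tag{13}$$

*Proof.* Let $\Phi=\phi_1\otimes\dots\otimes\phi_k$ with $\phi_i\in C_c^\infty(S)$, and let $Y_i=\langle\nu_i,\phi_i\rangle$. Then $\langle f_{k,A},\Phi\rangle=\mathbb E[Y_1\cdots Y_k]$. By (1) and (3), between coagulations
$$dY_i=\langle\nu_i,L\phi_i\rangle\,dt+\sum_\ell\langle\nu_i,D_\ell\phi_i\rangle\,dW^\ell+\begin{cases}\lambda\langle\nu_i,\nabla\phi_i\rangle\cdot d\beta_i,&i\in A,\\[2pt] \big(\langle u\otimes u,J\phi_i\rangle+\langle R,\phi_i\rangle\big)\,dt,&i\notin A.\end{cases}$$
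Apply Itô's formula to $Y_1\cdots Y_k$ and take expectations. For fixed $N$, all integrands and jump rates are bounded, so the martingale terms have mean zero. There are four contributions to the time derivative.

1. *Motion.* The terms containing $L$, together with the brackets produced by $W$, give $\langle f_{k,A},L_k\Phi\rangle$ by (6). This holds for every $A$. The $\beta_i$ produce no brackets between different factors.

2. *Reaction in a factor $i\notin A$.* This gives
$$\langle J_i^*f_{k+1,A_i},\Phi\rangle+\mathbb E\Big[\langle R,\phi_i\rangle\prod_{j\ne i}Y_j\Big].$$
Condition on $\mathcal G$ in the last term. By (7) and (9), that term is the integral of $\Phi$ against a function bounded in absolute value by $U^{k-1}\mathbb E|R(s,z_i)|\le2U^k\eta(s,x_i)$. Summing over $i$ gives the first term of (13).

3. *Coagulation of $i\in A$ with a particle $j\in\{1,\dots,N\}\setminus A$.* Only the factor $Y_i$ changes, and these jumps have compensator $N^{-1}\langle\pi_i\otimes\pi_j,J\phi_i\rangle\,dt$. The particles are exchangeable given $\mathcal G$, so each of the $N-|A|$ partners contributes the same as $j=k+1$. The total is
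$$\Big(1-\frac{|A|}N\Big)\langle J_i^*f_{k+1,A_i},\Phi\rangle .$$
By (8) and (11), replacing the prefactor by $1$ for all $i\in A$ costs at most the second term of (13).

4. *Coagulation of two particles $i<j$ in $A$.* At least one is removed, so the product jumps to $0$. This gives $-N^{-1}\langle V(x_i-x_j)f_{k,A},\Phi\rangle$, which accounts for the third term of (13).

Write $f=f_{k,A}$, and let $g$ be the expression in square brackets in (12). We have shown that
$$\langle f(t),\Phi\rangle=\langle f(0),\Phi\rangle+\int_0^t\big(\langle f,L_k\Phi\rangle+\langle g,\Phi\rangle\big)\,ds .$$
For fixed $N$, the expressions above show that $f(s)$ and $g(s)$ are bounded in $L^1(S^k)$, uniformly in $s$. By density and a cutoff, the identity thus extends to all $\Phi\in C_b^2(S^k)$. By Fact 1 we may then use the time-dependent test function $s\mapsto P^k_{t-s}\Phi$ with $\Phi\in C_c^\infty(S^k)$, whose time derivative cancels the $L_k$ term. Symmetry of $P^k$ gives (12). ∎

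### 4.4 The errors are small

Each term of (13) depends on at most two positions, so only the Gaussian bounds for $P^1$ and $P^2$ are needed.

For the pair term, Fact 1 gives
$$P^2_r[V(x_1-x_2)]\le Cr^{-d}\iint e^{-|x_1-y_1|^2/(Cr)}\,V(y_1-y_2)\,dy_2\,dy_1\le Cr^{-d/2}.$$
The left side is also at most $\|V\|_\infty\le C\varepsilon^{-d}$. After division by $N$ and integration in time, this term therefore contributes at most $C\kappa_N$.

For the term containing $\eta$, Jensen's inequality and Fact 1 give
$$\|P_r^1\eta(s)\|_\infty\le Cr^{-\frac d{2(d+1)}}\|\eta(s)\|_{d+1}.$$
By Hölder's inequality in time,
$$\int_0^t\|P^1_{t-s}\eta(s)\|_\infty\,ds\le C\Big(\int_0^Tr^{-1/2}\,dr\Big)^{\frac d{d+1}}\|\eta\|_{L^{d+1}([0,T]\times\mathbb R^d)}.$$

Altogether, for $t\le T$,
$$\Big\|\int_0^tP^k_{t-s}h_{k,A}(s)\,ds\Big\|_\infty\le\tfrac12k^2U^k\delta_N,\qquad\delta_N:=C\Big(\frac1N+\kappa_N+\|\eta\|_{L^{d+1}}\Big),\tag{14}$$
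where we take $C\ge1$. By (4) and (10), $\delta_N\to0$.

### 4.5 Proof of the Proposition

Define
$$e_k(t)=U^{-k}\sup_{s\le t}\ \max_{A,B\subset\{1,\dots,k\}}\|f_{k,A}(s)-f_{k,B}(s)\|_\infty .$$
By (11), $e_k\le1$. Subtract the equations (12) for $A$ and $B$. The initial terms cancel, and (8) and (14) give, with $c=4MU$,
$$e_k(t)\le k^2\delta_N+ck\int_0^te_{k+1}(s)\,ds,\qquad k<N.\tag{15}$$

Let $\bar e_k=\limsup_{N\to\infty}e_k\le1$. By Fatou's lemma, $\bar e_k(t)\le ck\int_0^t\bar e_{k+1}(s)\,ds$ for every $k$. Suppose that all the $\bar e_k$ vanish on $[0,t_0]$, as they do for $t_0=0$. Iterating $n$ times gives
$$\bar e_k(t_0+\tau)\le\binom{k+n-1}n(c\tau)^n\le2^k(2c\tau)^n .$$
For $\tau\le1/(4c)$ the right side tends to $0$ as $n\to\infty$. After finitely many such steps, all the $\bar e_k$ vanish on $[0,T]$.

Finally, expand the square and use exchangeability:
$$\mathbb E\big[\langle\mu^N-u,\phi\rangle^2\big]=\big\langle f_{2,\{1,2\}}-2f_{2,\{1\}}+f_{2,\emptyset},\,\phi\otimes\phi\big\rangle+\frac1N\,\mathbb E\big[\langle\pi_1,\phi\rangle^2-\langle\pi_1,\phi\rangle\langle\pi_2,\phi\rangle\big].$$
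Hence
$$\sup_{t\le T}\mathbb E\big[\langle\mu^N(t)-u(t),\phi\rangle^2\big]\le2U^2e_2(T)\|\phi\|_1^2+\frac2N\|\phi\|_\infty^2,\tag{16}$$
and the right side tends to $0$. ∎

## 5. Proof of the Theorem

**Part (a).** Existence was proved in Section 3. Let $u,u'$ be very weak solutions on the same filtered space with the same $W$. Build one particle system on a product extension of that space. By the Proposition, $\langle u(t),\phi\rangle$ and $\langle u'(t),\phi\rangle$ are $L^2$ limits of the same sequence, so they agree almost surely. Apply this to rational $t$ and to a countable dense set of $\phi\in C_c^\infty(S)$. Both processes are continuous in $t$ by (3). Hence almost surely $u(t)=u'(t)$ for all $t$.

**Part (b).** Let $\phi\in C_b^2(S)$. Since $u(t)$ and $F(u(t))$ are uniformly bounded in $L^1$, a cutoff extends (3) to $\phi$. So $t\mapsto\langle u(t),\phi\rangle$ is almost surely continuous.

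For fixed $t$, the expected mass that $\mu^N(t)+u(t)$ gives to $\{|x|>r\}$ is at most
$$\mathbb P(|X_1(t)|>r)+\mathbb E\int_{|x|>r}u(t,z)\,dz .$$
This bound does not depend on $N$ and tends to $0$ as $r\to\infty$. The Proposition, applied to $\phi\mathbf 1_{\{|x|\le r\}}$, therefore gives
$$\mathbb E|\langle\mu^N(t)-u(t),\phi\rangle|\to0\quad\text{for each }t.\tag{17}$$
In particular, (17) holds for $\phi=1$.

Uniformity in time follows from the monotonicity of the number of active particles. Each coagulation affects two particles and removes at least one. So for $s\le t\le s'$,
$$|\langle\mu^N(t)-\mu^N(s),\phi\rangle|\le\frac{\|\nabla\phi\|_\infty}N\sum_{i=1}^N|X_i(t)-X_i(s)|+4\|\phi\|_\infty\langle\mu^N(s)-\mu^N(s'),1\rangle .$$
Let $s,s'$ be consecutive points of a finite grid of mesh $\tau$ in $[0,T]$, and apply (17) at the grid points, to $\phi$ and to $1$. Writing $w_\tau$ for the modulus of continuity on $[0,T]$, we obtain
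$$\limsup_{N\to\infty}\mathbb E\sup_{t\le T}|\langle\mu^N(t)-u(t),\phi\rangle|\le\mathbb E\Big[w_\tau(\langle u,\phi\rangle)+\|\nabla\phi\|_\infty\,w_\tau(X_1)+4\|\phi\|_\infty\,w_\tau(\langle u,1\rangle)\Big].$$
The right side tends to $0$ as $\tau\to0$, by dominated convergence. This proves the first claim of (b).

The weak topology on $\mathcal M_{+,1}$ is induced by the metric $\sum_{n\ge0}2^{-n}\min(1,|\langle\mu-\nu,\psi_n\rangle|)$, where $\psi_0=1$ and $(\psi_n)_{n\ge1}\subset C_c^\infty(\mathbb R^d)$ is dense in $C_0(\mathbb R^d)$. By the first claim, each $\mu^{N,m}$ converges to $u_m\,dx$ in this metric, uniformly on $[0,T]$, in probability. Uniform convergence implies convergence in the Skorokhod topology. ∎

## 6. Complement: a rate

This section is not needed for the Theorem.

**Corollary.** *Suppose also that $\theta$ has compact support. There are $C,\alpha>0$, independent of $N$, such that for all bounded integrable $\phi$,*
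$$\sup_{t\le T}\mathbb E\big[\langle\mu^N(t)-u(t),\phi\rangle^2\big]\le C\big(\|\phi\|_1^2+\|\phi\|_\infty^2\big)\big(N^{-1}+\kappa_N+\varepsilon\big)^\alpha .$$

*Proof.* We have $\|V*u_n-2u_n\|_2\le C\varepsilon\|\nabla u_n\|_2$. Since $u$ is a weak solution and $\eta$ is bounded, it follows that $\|\eta\|_{L^{d+1}}^{d+1}\le C\|\eta\|_{L^2}^2\le C\varepsilon^2$. By (14) and (16), it now suffices to bound $e_2(T)$ by a constant times a positive power of $\delta_N$. We may assume $\delta_N\le1$.

Set $e_k=1$ for $k>N$. Since $\delta_N\ge1/N$, inequality (15) then holds for all $k$. Suppose that $e_k(t_0)\le2^ka$ for all $k$, where $a\ge\delta_N$. This is true for $t_0=0$ and $a=\delta_N$. For $t\ge t_0$, (15) gives
$$e_k(t)\le C_14^ka+ck\int_{t_0}^te_{k+1}(s)\,ds,\qquad C_1=1+2cT.$$
Let $t-t_0\le1/(8c)$ and iterate. The remainder tends to $0$ as in Section 4.5, so
$$e_k(t)\le C_1a\sum_{n\ge0}\binom{k+n-1}n4^{k+n}8^{-n}=C_1a\,8^k .$$
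Since $e_k\le1$, we get $e_k(t)\le e_k(t)^{1/3}\le2^k(C_1a)^{1/3}$. This is the same hypothesis at time $t$, with $a$ replaced by $(C_1a)^{1/3}\ge\delta_N$. After $q=\lceil8cT\rceil$ steps, $e_2(T)\le C\delta_N^{3^{-q}}$. ∎

## References

[A] D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, *Bull. Amer. Math. Soc.* 73 (1967), 890–896.

[DP] A. De Masi and E. Presutti, *Mathematical Methods for Hydrodynamic Limits*, Lecture Notes in Math. 1501, Springer, 1991.

[F] W.-T. Fan, Correlation function methods for a system of annihilating Brownian particles, arXiv:1908.05654.

[FH] F. Flandoli and R. Huang, Coagulation dynamics under environmental noise: scaling limit to SPDE, *ALEA Lat. Am. J. Probab. Math. Stat.* 19 (2022), 1241–1292; arXiv:2111.10859.

[HR1] A. Hammond and F. Rezakhanlou, The kinetic limit of a system of coagulating Brownian particles, *Arch. Ration. Mech. Anal.* 185 (2007), 1–67.

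[HR2] A. Hammond and F. Rezakhanlou, Kinetic limit for a system of coagulating planar Brownian particles, *J. Stat. Phys.* 124 (2006), 997–1040.

[LH] V. M. Lucic and A. J. Heunis, On uniqueness of solutions for the stochastic differential equations of nonlinear filtering, *Ann. Appl. Probab.* 11 (2001), 182–209.

[LN] R. Lang and X. X. Nguyen, Smoluchowski's theory of coagulation in colloids holds rigorously in the Boltzmann–Grad limit, *Z. Wahrsch. Verw. Gebiete* 54 (1980), 227–280.

[PR] C. Prévôt and M. Röckner, *A Concise Course on Stochastic Partial Differential Equations*, Lecture Notes in Math. 1905, Springer, 2007.

[S] D. W. Stroock, *Partial Differential Equations for Probabilists*, Cambridge University Press, 2008.
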